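# Homological functors on C\*-categories and CP-functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Engel showed that the $K$-theory of reduced crossed products defines a CP-functor on the orbit category of a group. We prove that $K$-theory can be replaced by any finitary homological functor with complete and compactly generated target, and the reduced crossed product by any $C^*$-category with a coaction. The resulting functors are hereditary CP-functors. The homological functor need not preserve products. Strong additivity is instead obtained from a new construction, which softens the suspension of a Roe category.

## 1 Introduction

We fix a discrete group $G$. Following [BEKW2, Def. 1.8], a functor $M\colon G\mathbf{Orb}\to\mathbf M$ is a *CP-functor* if $\mathbf M$ is stable, complete, cocomplete and compactly generated, and there is a natural equivalence
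$$M(S)\simeq E(G_{can,min}\otimes S_{min,max})$$
for an equivariant coarse homology theory $E$ which is continuous, is strongly additive and admits transfers. A CP-functor is *hereditary* if its restriction to the orbit category of each quotient of $G$ is again a CP-functor. These conditions are the input for the split injectivity theorems of [BEKW2].

The main theorem of Bunke and Engel [BE, Thm. 13.3] says that $S\mapsto K(\mathbf C^u[S]\rtimes_rG)$ is a CP-functor for every $C^*$-category $\mathbf C$ with $G$-action admitting all very small AV-sums. Their proof is specific both to $K$-theory and to the reduced crossed product.

They construct coarse homology theories for every finitary homological functor $\mathrm{Hg}$, but they deduce strong additivity from the fact that $K$ preserves products of additive $C^*$-categories. For other functors their theory can fail to be strongly additive. For example, for the trivial group and rationalized $K$-theory, a free union of countably many points gives $(\prod\mathbb Z)\otimes\mathbb Q$ instead of $\prod\mathbb Q$. Moreover, their theories built from maximal crossed products are not continuous.

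We remove both restrictions. A $C^*$-category $\mathbf D$ with a coaction of $G$ determines a $C^*$-category $\mathbf D[S]$ for every $G$-set $S$ (Definition 2.2).

**Theorem 1.1.** *Assume:*

1. *$\mathbf D$ is a possibly non-unital $C^*$-category with a coaction of $G$.*
2. *$\mathrm{Hg}$ is a finitary homological functor whose target is complete and compactly generated.*

*Then $S\mapsto\mathrm{Hg}(\mathbf D[S])$ is a hereditary CP-functor.*

The theorem of Bunke and Engel is the case $\mathrm{Hg}=K$ and $\mathbf D=\mathbf C^u\rtimes_rG$ (Remark 8.1). Theorem 1.1 also covers maximal crossed products, the exotic ones coming from correspondence functors, and Fell bundles. It requires no sums in the coefficient category.

For the following consequence we use the families $\mathbf{FDC}^{\mathrm{cp}}\subseteq\mathbf{FDC}$ of subgroups with finite decomposition complexity from [BEKW2, Sec. 1].

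**Corollary 1.2.** *Let $\mathbf D$ be as above, and let $\mathrm{Hg}$ be a finitary homological functor. Suppose that its target is a retract, by colimit-preserving functors, of a complete, cocomplete and compactly generated stable $\infty$-category. Then the assembly map*
$$\operatorname{colim}_{G_{\mathbf{Fin}}\mathbf{Orb}}\mathrm{Hg}(\mathbf D[-])\to\operatorname{colim}_{G_{\mathcal F}\mathbf{Orb}}\mathrm{Hg}(\mathbf D[-])$$
*has a left inverse in each of the following cases:*

1. *$G$ is arbitrary and $\mathbf{Fin}\subseteq\mathcal F\subseteq\mathbf{FDC}^{\mathrm{cp}}$.*
2. *$E_{\mathbf{Fin}}G$ has a finite-dimensional model and $\mathbf{Fin}\subseteq\mathcal F\subseteq\mathbf{FDC}$.*
3. *$E_{\mathbf{Fin}}G$ has a finite-dimensional model, $\mathcal F=\mathbf{All}$, and $G$ is a finitely generated subgroup of a linear group over a commutative unital ring or of a virtually connected Lie group.*

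By [BD1], the $E$-theory category is such a retract. So the corollary applies to the $E$-theory functor for $C^*$-categories used in [Bu1].

**Remark 1.3.** The gain is in the class of functors. We do not enlarge the class of groups for which the Baum–Connes assembly map is known to be injective.

The work after [BE] that we know of concerns particular functors. Bunke considers $E$-theory valued coarse homology in [Bu1], and the functors $K(-\otimes A)$ in [Bu2]. Bunke and Dünzinger [BD2] prove that the $E$-theory functor preserves countable products of stable $C^*$-algebras. This property does not pass to general homological functors, as the example above shows. The algebraic counterpart [BCKW] of [BE] also rests on the compatibility of $K$-theory with products.

The idea of the proof is to impose strong additivity by an inverse limit over the $G$-finite pieces of a space. This cannot be done with the Roe category itself, since removing such a piece is often a coarse equivalence. The limit has to be taken at a fixed scale, and excision must then hold uniformly.

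For $K$-groups, quantitative $K$-theory provides uniform excision by means of almost-projections [OY], [GWY]. A general functor has no such cycles. Our substitute is a universal $C^*$-category in which the suspension coordinate only almost commutes with the controlled morphisms. Softened relations go back to Exel [Ex], and cutting by means of the suspension coordinate to Connes and Higson [CH]. Approximations of suspensions also underlie [BD1]. The formula for our Bott map comes from [HKT].

Section 2 contains preliminaries. In Sections 3 and 4 we introduce Roe categories and their soft suspensions, and in Section 5 we prove the uniform statements about them. In Section 6 we construct the coarse homology theory with its transfers, and in Section 7 we show that it is strongly additive. The proofs of Theorem 1.1 and Corollary 1.2 are completed in Section 8.

## 2 Homological functors and coactions

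We use the terminology and size conventions of [BE, Secs. 2, 3 and 10]. A functor from possibly non-unital $C^*$-categories to a stable $\infty$-category $\mathbf M$ is *homological* if it sends exact sequences to fibre sequences and unitary equivalences to equivalences. Unitaries are taken in the multiplier categories. The functor is *finitary* if $\mathbf M$ is cocomplete and it preserves very small filtered colimits.

We fix $\mathrm{Hg}$ as in Theorem 1.1. The letter $m$ denotes a compact object of $\mathbf M$. The group-valued functors $[m,-]$ preserve products and filtered colimits, and they jointly detect equivalences.

We write $\otimes$ for the maximal tensor product and put $\mathcal S:=C_0((-1,1))$. We say that a $C^*$-category $\mathbf Q$ *has sums* if its multiplier category is additive.

**Lemma 2.1.** *Assume that $\mathbf Q$ has sums.*

1. *$\mathrm{Hg}$ sends the sum functor $\mathbf Q\times\mathbf Q\to\mathbf Q$ to the codiagonal.*
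2. *The functor $A\mapsto[m,\mathrm{Hg}(A\otimes\mathbf Q)]$ on $C^*$-algebras is stable, split exact and homotopy invariant. On separable algebras it factors through $KK$.*

*Proof.* Let $\mathbf Q^0$ be the zero category with the objects of $\mathbf Q$. The sequence
$$0\to\mathbf Q\times\mathbf Q^0\to\mathbf Q\times\mathbf Q\to\mathbf Q^0\times\mathbf Q\to0$$
is split exact, and its outer terms are unitarily equivalent to $\mathbf Q$. Hence the two inclusions of $\mathbf Q$ induce an equivalence $\mathrm{Hg}(\mathbf Q)^{\oplus2}\to\mathrm{Hg}(\mathbf Q\times\mathbf Q)$. The sum functor restricts to the identity along both inclusions. This proves (1).

Consider the corner inclusion $\mathbf Q\to M_2\otimes\mathbf Q$ and the functor in the other direction given on objects by $a\mapsto a\oplus a$. Both composites are unitarily isomorphic to the sum of the identity and a functor which kills all morphisms. By (1), $\mathrm{Hg}$ inverts the corner inclusion.

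Applying this to $M_{2^n}\otimes A\otimes\mathbf Q$ and passing to the colimit gives stability. Split exactness is clear. A stable and split exact functor is homotopy invariant [Hi2, Thm. 3.2.2], and then factors through $KK$ on separable algebras [Hi1]. ∎

In particular,
$$\mathrm{Hg}(\mathbf Q)\simeq\mathrm{Hg}(C([0,1])\otimes\mathbf Q),\qquad \mathrm{Hg}(\mathcal S\otimes\mathbf Q)\simeq\Omega\,\mathrm{Hg}(\mathbf Q).$$
These equivalences are natural in $\mathbf Q$. The identification in (1) is natural for functors which strictly preserve chosen sums and zero objects. We can therefore apply homotopy invariance and additivity to natural transformations between diagrams.

**Definition 2.2.** A *coaction* of $G$ on a $C^*$-category $\mathbf D$ consists of closed subspaces $\mathbf D_g(d,d')$ of the morphism spaces, for $g$ in $G$, such that:

1. Their span is dense, $\mathbf D_g\mathbf D_h\subseteq\mathbf D_{gh}$, and $\mathbf D_g^*=\mathbf D_{g^{-1}}$.
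2. The assignment $t\mapsto t\otimes u_g$ for $t$ in $\mathbf D_g$ extends to a functor $\delta\colon\mathbf D\to\mathbf D\otimes_{\min}C^*(G)$.

For a $G$-set $S$, the objects of $\mathbf D[S]$ are the finite families $(d_i,s_i)_i$ of objects of $\mathbf D$ and points of $S$. Its morphisms are the matrices whose $(j,i)$-entry lies in the closed span of the spaces $\mathbf D_g(d_i,d'_j)$ with $gs_i=s'_j$.

Condition (2) implies that the subspaces $\mathbf D_g$ are linearly independent.

**Example 2.3.** Maximal crossed products carry a coaction by their universal property, and reduced ones by Fell absorption. The same holds for the full and reduced algebras of Fell bundles. Every correspondence crossed product of a $C^*$-algebra carries a coaction [BEW, Thm. 5.6].

For a crossed product, $\mathbf D[G/H]$ is unitarily equivalent to the additive completion of the closure in $\mathbf D$ of the algebraic crossed product by $H$.

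In Sections 3–7 we assume that $\mathbf D$ is unital, with identities of degree $e$.

## 3 Labelled objects and Roe categories

Let $X$ be a $G$-bornological coarse space.

**Definition 3.1.**

1. A *scale* is an invariant symmetric entourage $U$ whose projection $|U|$ to $X$ is locally finite and satisfies $\operatorname{diag}(|U|)\subseteq U$.
2. A *label* is a function $\xi\colon X\to[0,1]$ with maximum $1$ whose support is finite and lies in one coarse component.
3. Labels $\xi,\xi'$ are *$U$-adjacent* if $(\operatorname{supp}\xi\cup\operatorname{supp}\xi')^2\subseteq U$. We let $Q_U$ be the $G$-set of labels which are $U$-adjacent to themselves.

The scales form a directed poset $\mathrm{Sc}(X)$, and the sets $U[x]$ are finite. For an invariant subset $A$ we put $U|_A:=U\cap A^2$ and $U\setminus A:=U|_{X\setminus A}$. Distances between labels are measured in the supremum norm.

**Definition 3.2.** An *object over $X$* is a very small family $a=(d_i,\xi_i)_{i\in I}$ of objects of $\mathbf D$ and labels such that:

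1. All $\xi_i$ belong to $Q_U$ for some scale $U$.
2. Each point of $X$ lies in $g\operatorname{supp}\xi_i$ for only finitely many pairs $(g,i)$.

A *$U$-controlled morphism* $T\colon a\to a'$ is a matrix of finite sums $T_{ji}=\sum_gT_{ji,g}$, with $T_{ji,g}$ in $\mathbf D_g(d_i,d'_j)$, such that:

3. If $T_{ji,g}\ne0$, then $\xi'_j$ and $g\xi_i$ are $U$-adjacent.
4. The supremum $\|T\|$ of the norms of the finite submatrices is finite.

The *length* of $T$ is
$$\ell(T):=\sup\{\|\xi'_j-g\xi_i\|:T_{ji,g}\ne0\}\in[0,1],$$
with $\ell(0):=0$.

These matrices are row- and column-finite. The morphisms controlled by some scale form a normed $*$-category $\mathbf A(X)$. Its completion $\bar{\mathbf A}(X)$ is our Roe category. Sums are given by disjoint unions of index sets, with the convention $I\sqcup\emptyset=I=\emptyset\sqcup I$.

A *relabelling* is a bijection of index sets which preserves the pairs $(d_i,\xi_i)$. The objects and relabellings form a groupoid $\mathcal G(X)$.

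A bounded invariant function $\chi$ on $Q_U$, extended by zero, acts on each object by the diagonal matrix with entries $\chi(\xi_i)$. This matrix is $U$-controlled, has length zero, and commutes with all morphisms of length zero. We write $1_U$ for the constant function $1$.

Suppose that $\chi$ is real and *$\theta$-Lipschitz*, meaning that $|\chi(\xi)-\chi(\xi')|\le\theta\|\xi-\xi'\|$ for $U$-adjacent labels. Then every $U$-controlled $T$ satisfies
$$\|[\chi,T]\|\le\theta\,\ell(T)\|T\|.\tag{3.1}$$
Indeed, each finite submatrix of $e^{is\chi}Te^{-is\chi}$ is a trigonometric polynomial in $s$. It is bounded by $\|T\|$, and its frequencies have absolute value at most $\theta\ell(T)$. Bernstein's inequality for the derivative at $s=0$ gives (3.1).

We now turn to functoriality. A morphism $\alpha\colon X\to X'$ in the category $G\mathbf{BC}_{\mathrm{tr}}$ of [BEKW1] is a span $X\xleftarrow{w}W\xrightarrow{f}X'$. Here $f$ is controlled, proper and bornological, and $w$ is a bounded covering. We use the following properties of $w$:

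- It is bornological and maps each coarse component isomorphically onto a coarse component.
- A bounded set meets only finitely many components over a given one.
- For an entourage $U$ of $X$, the set $w^*U$ of pairs over $U$ which lie in a common component is an entourage of $W$.

For a scale $U$ we put $\alpha_*U:=(f\times f)(w^*U)$. The object $\alpha_*a$ has index set $I\times_{\pi_0X}\pi_0W$. At $(i,Y)$ it has the entry $(d_i,f_*(\xi_i\circ w|_Y))$, where $f_*$ takes maxima over fibres. Finally, we put
$$(\alpha_*T)_{(j,Y'),(i,Y)}:=\sum_{gY=Y'}T_{ji,g}.$$
If $w$ is an isomorphism of coarse spaces, we use $I$ itself as the index set. So a morphism of $G$-bornological coarse spaces pushes the labels forward and leaves the matrices unchanged.

**Lemma 3.3.** *The assignment $\alpha_*$ is a $*$-functor $\mathbf A(X)\to\mathbf A(X')$. It sends $U$-controlled morphisms to $\alpha_*U$-controlled ones, and increases neither norm nor length. It is functorial in $\alpha$ strictly on scales, and up to coherent natural relabellings on categories.*

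*Proof.* The listed properties imply that $w^{-1}|U|$ is locally finite. By properness, $f$ is finite-to-one on this set and has locally finite image. Hence $\alpha_*U$ is a scale and $\alpha_*a$ is an object.

If $T_{ji,g}\ne0$ and $(i,Y)$ is an index of $\alpha_*a$, then $(j,gY)$ is an index of $\alpha_*a'$. This gives multiplicativity. Lifting to a component preserves adjacency and distances, and $f_*$ is $1$-Lipschitz. This gives the claims on control and length.

Let $\lambda$ be the representation of $G$ on $\ell^2(\pi_0W)$. Every finite submatrix of $\alpha_*T$ is a compression of the image under $(\mathrm{id}\otimes\lambda)\delta$ of a finite submatrix of $T$. Thus $\|\alpha_*T\|\le\|T\|$.

Spans are composed by pullback, and $\pi_0$ sends these pullback squares to pullback squares of sets. The index set of an iterated composite is therefore an iterated fibre product. Lifting to a component commutes with pushforward, so neither the labels nor the scales depend on the bracketing. In every bracketing, a matrix entry is the sum of the $T_{ji,g}$ for which $g$ carries the one tuple of components to the other.

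The canonical bijections of fibre products, and those induced by isomorphisms of spans, are thus natural relabellings. They satisfy the coherence conditions because they commute with the projections to the factors. ∎

## 4 Soft suspensions

Let $U$ be a scale on $X$, and let $\epsilon$ be in $(0,1]$. We extend the functions in $\mathcal S$ by zero to $\mathbb R$.

**Definition 4.1.** A *soft representation* of $(U,\epsilon)$ consists of:

- a Hilbert space $\mathcal H_a$ with a possibly unbounded selfadjoint operator $\Lambda$, for every object $a$;
- linear, contractive, $*$-preserving maps $\pi$ from the $U$-controlled morphisms $a\to a'$ to the bounded operators $\mathcal H_a\to\mathcal H_{a'}$.

We require the following for $U$-controlled morphisms.

**(R1)** $\pi(DT)=\pi(D)\pi(T)$ if $\ell(D)=0$.

**(R2)** $\pi(T)$ preserves the domains of $\Lambda$, and $\|[\Lambda,\pi(T)]\|\le\epsilon\,\ell(T)\|T\|$.

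**(R3)** $\phi(\Lambda)\pi(T)\pi(T')=\phi(\Lambda)\pi(TT')$ for $\phi$ in $\mathcal S$, provided $TT'$ is also $U$-controlled.

The *soft suspension* $\mathbf B(U,\epsilon)=\mathbf B_X(U,\epsilon)$ has the objects of $\mathbf A(X)$. It is the separated completion of the free $*$-category on symbols $\langle\phi,T,\psi\rangle$, with $\phi,\psi$ in $\mathcal S$ and $T$ a $U$-controlled morphism. The seminorm is the supremum over all soft representations, in which the symbols act by
$$\langle\phi,T,\psi\rangle\mapsto\phi(\Lambda)\pi(T)\psi(\Lambda).$$
We put $F(U,\epsilon):=\mathrm{Hg}(\mathbf B(U,\epsilon))$.

Soft representations are closed under direct sums, so there is one in which $\mathbf B(U,\epsilon)$ acts faithfully. The projection $\pi(1_U)$ commutes with $\Lambda$ and supports all $\pi(T)$. We may therefore assume that it is the identity.

The $U$-controlled morphisms of length zero and the bounded continuous functions of $\Lambda$ act as multipliers on $\mathbf B:=\mathbf B(U,\epsilon)$. In particular, $\mathbf B$ has sums. An approximate unit of $\mathcal S$, evaluated at $\Lambda$, is an approximate unit for $\mathbf B$. Hence, for $b$ in $\mathbf B$ and $T,T'$ as in (R3),
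$$\mathbf B\,\pi(T)\,\mathbf B\subseteq\mathbf B,\qquad b\,\pi(T)\pi(T')=b\,\pi(TT').\tag{4.1}$$

Let $\phi$ be smooth and compactly supported. Fourier inversion and the inequality $\|[e^{is\Lambda},\pi(T)]\|\le|s|\,\|[\Lambda,\pi(T)]\|$ give a constant $c_\phi$, depending only on $\phi$, such that
$$\|[\phi(\Lambda),\pi(T)]\|\le c_\phi\,\epsilon\,\ell(T)\|T\|.\tag{4.2}$$

We construct functors by the following principle. Consider a map $\Phi$ of objects, and a rule which turns each soft representation of $(U',\epsilon')$ into a soft representation of $(U,\epsilon)$ on subspaces of $\mathbb C^n\otimes\mathcal H_{\Phi(a)}$.

**Lemma 4.2.** *Assume:*

1. *The rule is compatible with direct sums.*
2. *The new generators lie in the image of $M_n\otimes\mathbf B(U',\epsilon')$.*

*Then there is a unique functor $\mathbf B(U,\epsilon)\to M_n\otimes\mathbf B(U',\epsilon')$ which implements the rule in every soft representation.*

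*Proof.* Apply the rule to a faithful representation. The resulting functor is unchanged if we add any other soft representation, since the sum is still faithful. ∎

If the new generators depend norm-continuously on a parameter, then so does the functor.

By Lemmas 3.3 and 4.2, a span with $\alpha_*U\subseteq U'$ induces, for $\epsilon'\le\epsilon$, a functor
$$\mathbf B_X(U,\epsilon)\to\mathbf B_{X'}(U',\epsilon'),\qquad\langle\phi,T,\psi\rangle\mapsto\langle\phi,\alpha_*T,\psi\rangle.$$
For the identity span we call this functor a *structure map*.

**Lemma 4.3.**

1. *Let $X'$ be an invariant subspace of $X$, or let $X'=X_V$ for an invariant entourage $V$. For $U$ in $\mathrm{Sc}(X')$, the functor $\mathbf B_{X'}(U,\epsilon)\to\mathbf B_X(U,\epsilon)$ is a unitary equivalence.*
2. *We have $F(\emptyset,\epsilon)\simeq0$. If $|U|$ and $|U'|$ are disjoint, then $F(U,\epsilon)\oplus F(U',\epsilon)\simeq F(U\cup U',\epsilon)$.*

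*Proof.* Let $a_U$ be the subfamily of $a$ with labels in $Q_U$. The inclusion $a_U\to a$ is a $U$-controlled partial isometry of length zero with range projection $1_U$. These partial isometries identify each soft representation with the pullback, along $a\mapsto a_U$, of its restriction to the objects with all labels in $Q_U$.

So $\mathbf B_X(U,\epsilon)$ is unitarily equivalent to the category defined using only these objects. That category depends only on the $G$-set $|U|$, the relation $U$ and $\epsilon$. This proves (1).

For the empty scale all generators vanish. In the second assertion of (2), the projections $\pi(1_U)$ and $\pi(1_{U'})$ split each soft representation into soft representations of the two scales, and every such pair occurs. Thus the morphism spaces split as direct sums of ideals. ∎

**Proposition 4.4.** *There is an isomorphism, natural for morphisms of $G$-bornological coarse spaces,*
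$$\operatorname{colim}_{U,\epsilon}\mathbf B_X(U,\epsilon)\cong\mathcal S\otimes\bar{\mathbf A}(X).$$

*Proof.* A representation of $\bar{\mathbf A}(X)$ together with a scalar $\Lambda$ is a soft representation. Hence $\langle\phi,T,\psi\rangle\mapsto\phi\psi\otimes T$ defines a functor from left to right.

By (4.2) and approximation, $\|[\phi(\Lambda),\pi(T)]\|$ tends to zero with $\epsilon$ for every $\phi$ in $\mathcal S$, uniformly over all soft representations. In the colimit, $\langle\phi,T,\psi\rangle$ therefore depends only on $\phi\psi$ and $T$. Call this element $\vartheta(\phi\psi,T)$.

The map $\vartheta$ is bilinear and $*$-preserving, and $\|\vartheta(\phi,T)\|\le\|\phi\|\,\|T\|$. It is multiplicative by (R3), since any product is controlled by a sufficiently large scale. It thus extends to $\bar{\mathbf A}(X)$ in the second variable, and then to the maximal tensor product. The two functors are mutually inverse on generators. ∎

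## 5 Properties of the soft suspensions

### 5.1 Bott periodicity

Let $\gamma$ in $M_n$ be diagonal with entries $\pm1$. Let $\Delta$ be a bounded invariant function from $Q_U$ to the selfadjoint matrices anticommuting with $\gamma$. In a soft representation we consider
$$\Lambda_\Delta:=\gamma\otimes\Lambda+\pi(\Delta).$$
The entries of $\pi(\Delta)$ commute with $\Lambda$. So, for $\phi$ in $\mathcal S$, the operator $\phi(\Lambda_\Delta)$ is obtained by substitution into the function
$$(\lambda,\xi)\mapsto\phi(\lambda\gamma+\Delta(\xi)).\tag{5.1}$$

Since $(\lambda\gamma+\Delta)^2=\lambda^2+\Delta^2$, this function belongs to $\mathcal S\otimes M_n\otimes\ell^\infty(Q_U)^G$ and vanishes where $\Delta(\xi)^2\ge1$. It depends norm-continuously on $\Delta$. In particular, the operators $\phi(\Lambda_\Delta)(1\otimes\pi(T))\psi(\Lambda_\Delta)$ lie in $M_n\otimes\mathbf B(U,\epsilon)$.

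If $\Delta$ is constant, then $(1\otimes\pi,\Lambda_\Delta)$ is again a soft representation of $(U,\epsilon)$. Take $\gamma=\operatorname{diag}(1,-1)$ and
$$\Delta=c(z):=\begin{pmatrix}0&\bar z\\z&0\end{pmatrix},\qquad z\in\mathbb C.$$
We obtain a functor
$$\beta\colon\mathbf B(U,\epsilon)\to C_0(\mathbb C)\otimes M_2\otimes\mathbf B(U,\epsilon)$$
which commutes with the structure maps.

**Lemma 5.1.** *$\mathrm{Hg}(\beta)$ is an equivalence.*

*Proof.* The functor $\beta$ is supported in the open unit disc $\mathbb D$. For $|z|\le1$ and $t$ in $[0,1]$ we put
$$v:=\big(z,\ t\sqrt{1-|z|^2}\big)\colon\mathbb C^2\to\mathbb C,\qquad\gamma:=\operatorname{diag}(1,1,-1),\qquad\Delta:=\begin{pmatrix}0&v^*\\v&0\end{pmatrix}.$$

If $\|v\|=1$, then $\Lambda_\Delta$ equals $\Lambda$ on $\ker v$ and has square at least $1$ on the orthogonal complement. The associated functor is then $p_{\ker v}\otimes\mathrm{id}$. For $|z|=1$ this is $e_{22}\otimes\mathrm{id}$.

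We therefore get a homotopy of functors to $C(S^2)\otimes M_3\otimes\mathbf B(U,\epsilon)$, where $S^2=\bar{\mathbb D}/\partial\mathbb D$. At $t=0$ it is the orthogonal sum of $\beta$ and $e_{22}\otimes\mathrm{id}$. At $t=1$ it is $p\otimes\mathrm{id}$ for the Hopf projection $p$.

Apply the functor of Lemma 2.1(2). It sends $C_0(\mathbb D)\otimes M_2\to C(S^2)\otimes M_3$ to an injection. So $\beta$ acts as the class $[p]-[e_{22}]$ in $KK(\mathbb C,C_0(\mathbb D))$. This class and the inclusion $C_0(\mathbb D)\to C_0(\mathbb C)$ are $KK$-equivalences. ∎

### 5.2 Excision

Let $\rho\colon|U|\to[0,\infty]$ satisfy $\rho(x)\le\rho(y)+1$ for $(x,y)$ in $U$. For $\xi$ in $Q_U$ we put
$$\tilde\rho(\xi):=\min_{x\in\operatorname{supp}\xi}\big(\rho(x)+1-\xi(x)\big).$$

**Lemma 5.2.** *If $\xi$ and $\xi'$ are $U$-adjacent, then $\tilde\rho(\xi)\le\tilde\rho(\xi')+\|\xi-\xi'\|$.*

*Proof.* It suffices to show that $\tilde\rho(\xi)\le\rho(x)+1-\xi(x)$ for all $x$ in $\operatorname{supp}\xi'$. This is clear if $\xi(x)>0$. Otherwise choose $x_0$ with $\xi(x_0)=1$. Then $\tilde\rho(\xi)\le\rho(x_0)\le\rho(x)+1$. ∎

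Let $X=Y\cup Z$ with $Y$ and $Z$ invariant. Fix $(U,\epsilon)$, an integer $N\ge3+4/\epsilon$, and an invariant set $Y'$ containing $Y\cup U^N[Y]$.

We consider $\mathbf M$-valued functors on the poset of invariant subsets $A$ of $X$. Call such a functor *degenerate* if it is a finite extension of functors of the form $\Psi(A\cap Y')$ or $\Psi(A\cap Z)$.

**Proposition 5.3.** *The natural transformation $F(U|_A,\epsilon)\to F(U|_A,\epsilon/2)$ factors through a degenerate functor.*

*Proof.* Let $\rho(x)$ be the distance from $x$ to $Y$ in the graph $U$. Let $\chi$ be the truncation of $\frac\epsilon2(\tilde\rho-2)-1$ to $[-1,1]$. It is invariant, and it is $\epsilon/2$-Lipschitz by Lemma 5.2.

If $\chi(\xi)<1$, then $\tilde\rho(\xi)<2+4/\epsilon$, so every label adjacent to $\xi$ is supported in $Y'$. If $\chi(\xi)>-1$, then $\tilde\rho(\xi)>2$, so every label adjacent to $\xi$ is supported in $Z$.

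Fix $A$ and $z$ in $\mathbb C$. Let $q$ be the characteristic function of
$$\{\xi\in Q_{U|_A}:|z-\chi(\xi)|<1\}.$$
Call an invariant subset $A'\subseteq A$ *admissible* if it contains the support of every label which is $U|_A$-adjacent to a member of this set. The set $A$ is always admissible. By the preceding paragraph, $A\cap Y'$ is admissible if $\operatorname{Re}z\le0$, and $A\cap Z$ is admissible if $\operatorname{Re}z\ge0$. For $\operatorname{Re}z=0$ their intersection is admissible.

Let $A'$ be admissible, and put $p:=1_{U|_{A'}}$. Given a soft representation of $(U|_{A'},\epsilon/2)$, we define, for $U|_A$-controlled $T$,
$$\pi'(T):=1\otimes\pi(pTp),\qquad\Lambda':=\Lambda_{c(z-\chi)}.$$

We claim that this is a soft representation of $(U|_A,\epsilon)$. Condition (R1) holds since $p$ commutes with the morphisms of length zero. In (R2), the two summands of $\Lambda'$ contribute at most $\frac\epsilon2\ell(T)\|T\|$ each, the second one by (3.1).

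For (R3), admissibility gives $qT=qTp$. Hence, for $\psi$ in $\mathcal S$,
$$\psi(\Lambda)\pi(q)\,\pi(pTp)\pi(pT'p)=\psi(\Lambda)\pi(qT)\pi(pT'p)=\psi(\Lambda)\pi(q)\,\pi(pTT'p).$$
By (5.1), $\phi(\Lambda')$ is a limit of sums of left multiples of the operators $\psi(\Lambda)\pi(q)$. This proves the claim.

Write $\mathbf B'(A):=M_2\otimes\mathbf B(U|_A,\epsilon/2)$. Lemma 4.2 gives functors $\mathbf B(U|_A,\epsilon)\to\mathbf B'(A')$ with
$$\langle\phi,T,\psi\rangle\mapsto\phi(\Lambda')\big(1\otimes\pi(qTq)\big)\psi(\Lambda').$$
This formula shows that they are compatible with enlarging $A'$ and $A$. They vanish for $|z|\ge2$. They are continuous in $z$ for fixed admissible $A'$, since we may replace $q$ by $p$ in the formula.

These functors combine to a functor $\mathbf B(U|_A,\epsilon)\to\mathbf P(A)$, natural in $A$. Here the morphisms of $\mathbf P(A)$ are the triples of $C_0$-functions
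$$b_-\colon\{\operatorname{Re}z\le0\}\to\mathbf B'(A\cap Y'),\qquad b_+\colon\{\operatorname{Re}z\ge0\}\to\mathbf B'(A\cap Z),$$
$$b_0\colon i\mathbb R\to\mathbf B'(A\cap Y'\cap Z),$$
such that $b_0$ maps to the restrictions of $b_\pm$.

The projection to $b_0$ is surjective. Its kernel is the direct sum of the categories of $C_0$-functions on the two open half-planes. By exactness, $\mathrm{Hg}(\mathbf P(-))$ is degenerate.

Gluing gives a natural functor $\mathbf P(A)\to C_0(\mathbb C)\otimes\mathbf B'(A)$. Its composite with $\mathbf B(U|_A,\epsilon)\to\mathbf P(A)$ is the construction above for $A'=A$. Replacing $\chi$ by $t\chi$, for $t$ in $[0,1]$, gives a natural homotopy from this composite to the structure map followed by $\beta$. Now apply Lemma 5.1. ∎

### 5.3 Displacements

Let $U\subseteq V$ be scales on $X$.

**Definition 5.4.** A *displacement from $U$ to $V$ with constant $\theta$* is an equivariant selfmap $f$ of the set of labels which takes objects to objects and satisfies the following for all $U$-adjacent $\xi,\xi'$:

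1. Any two of $\xi,\xi',f\xi,f\xi'$ are $V$-adjacent.
2. $\|f\xi-f\xi'\|\le\theta\|\xi-\xi'\|$.

For $U$-controlled $T\colon a\to a'$ we write $fT$ for the same matrix, regarded as a morphism $fa\to fa'$. Then $\ell(fT)\le\theta\ell(T)$. If $\theta\epsilon'\le\epsilon$, we therefore get functors
$$f_*\colon\mathbf B(U\setminus V[K],\epsilon)\to\mathbf B(V\setminus K,\epsilon'),$$
natural in the invariant subset $K$ of $|V|$. For $f=\mathrm{id}$ these are the structure maps.

**Proposition 5.5.** *There is a universal constant $\kappa\ge1$ with the following property. If $\theta\le1$ and $\epsilon'\le\epsilon/\kappa$, then $\mathrm{Hg}(f_*)$ and $\mathrm{Hg}(\mathrm{id}_*)$ are equivalent as natural transformations of functors of $K$.*

*Proof.* Fix a smooth function $h\colon\mathbb R\to[0,1]$ with compact support in $(-1,1)$ and with $h=1$ on $[-\frac12,\frac12]$. Put $\kappa:=8(1+2c_h)$.

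Write $U':=U\setminus V[K]$ and $V':=V\setminus K$. Consider a soft representation of $(V',\epsilon')$, and write $h$ also for $h(\Lambda)$.

Let $v\colon a\to fa$ be the diagonal matrix with entry $1$ at the indices with label in $Q_{U'}$, and $0$ elsewhere. On $a\oplus fa$ we put
$$\nu:=v+v^*,\qquad\Gamma:=1_{U'}\oplus(-f1_{U'}),\qquad P:=\nu^2=\Gamma^2.$$
For $U'$-controlled $T$ we put $\tilde T:=T\oplus fT$. The morphisms $\nu$ and $\Gamma$ anticommute, and both commute with $\tilde T$. All these morphisms, as well as $\nu\tilde T$, are $V'$-controlled. Furthermore, $\ell(\Gamma)=0$ and $\ell(\tilde T)\le\ell(T)$.

On the range of $\pi(P)$ we define
$$\pi'(T):=\pi(\tilde T),\qquad k:=h\,\pi(\nu)\,h,\qquad\Lambda_s:=\pi(\Gamma)\Lambda+sk\quad(0\le s\le1).$$
We show that $(\pi',t\Lambda_s)$ is a soft representation of $(U',\epsilon)$ for $1\le t\le3$, and that Lemma 4.2 applies to it. Condition (R1) is clear.

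*Condition (R2).* By (R3) and its adjoint,
$$h\pi(\nu)\pi(\tilde T)h=h\pi(\nu\tilde T)h=h\pi(\tilde T)\pi(\nu)h.$$
Two applications of (4.2) then give $\|[k,\pi(\tilde T)]\|\le2c_h\epsilon'\ell(T)\|T\|$. Hence
$$\|[t\Lambda_s,\pi'(T)]\|\le3(1+2c_h)\epsilon'\ell(T)\|T\|\le\epsilon\,\ell(T)\|T\|.$$

*The generators and (R3).* Let $B$ be the corner by $\pi(P)$ of the endomorphism algebra of $a\oplus fa$ in $\mathbf B(V',\epsilon')$. It contains $k$ and is supported on the spectral subspace $\mathcal H^0$ of $\Lambda$ for $(-1,1)$.

On the orthogonal complement of $\mathcal H^0$ we have $|\Lambda_s|\ge1$. On $\mathcal H^0$, the operator $\Lambda_s$ is a bounded multiplier of $B$ with $1-\Lambda_s^2\in B$. So its spectrum modulo $B$ lies in $\{\pm1\}$. It follows that $\phi(t\Lambda_s)\in B$ for $\phi$ in $\mathcal S$, with norm-continuous dependence on $(s,t)$. Now (4.1) gives both (R3) and Assumption (2) of Lemma 4.2.

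*The end of the homotopy.* Since $k$ anticommutes with $\pi(\Gamma)$, we have
$$\Lambda_1^2=\Lambda^2+k^2+\pi(\Gamma)[\Lambda,k]$$
as quadratic forms. Here $\|[\Lambda,k]\|\le\epsilon'$ by (R2), and $\|k^2-h^4\pi(P)\|\le2c_h\epsilon'$ by (4.2) and (R3). Since $\lambda^2+h(\lambda)^4\ge\frac14$ for all $\lambda$, we get
$$\Lambda_1^2\ge\tfrac14-(1+2c_h)\epsilon'\ge\tfrac18.$$
Thus $3\Lambda_1$ has no spectrum in $(-1,1)$, and the associated functor kills all morphisms.

The path from $(s,t)=(0,1)$ via $(1,1)$ to $(1,3)$ is therefore a nullhomotopy of $\mathrm{id}_*\oplus rf_*$, where $r$ is the involutive automorphism defined by $\Lambda\mapsto-\Lambda$.

This nullhomotopy is natural in $K$. Indeed, for a larger $K$, the corresponding smaller projection $\pi(P)$ commutes with $\Lambda_s$, and the compression of $\Lambda_s$ is the operator defined for that $K$.

By Lemma 2.1 we get $\mathrm{Hg}(\mathrm{id}_*)+\mathrm{Hg}(rf_*)\simeq0$, naturally in $K$. The same holds with $\mathrm{id}$ in place of $f$. Subtracting the two relations and cancelling $r$ proves the assertion. ∎

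## 6 The coarse homology theory and its transfers

A set is called *$G$-finite* if it is a union of finitely many orbits.

**Definition 6.1.** For a $G$-bornological coarse space $X$ we put
$$\hat F(U,\epsilon):=\lim_K\operatorname{cofib}\big(F(U\setminus K,\epsilon)\to F(U,\epsilon)\big),\qquad E(X):=\Sigma\operatorname{colim}_{U,\epsilon}\hat F(U,\epsilon).$$
The limit runs over the $G$-finite subsets $K$ of $|U|$, and the colimit over increasing $U$ and decreasing $\epsilon$.

**Proposition 6.2.** *These objects are the values of a functor $E\colon G\mathbf{BC}_{\mathrm{tr}}\to\mathbf M$.*

*Proof.* Let $\mathcal T_1\to G\mathbf{BC}_{\mathrm{tr}}$ be the cocartesian fibration classified by $X\mapsto\mathrm{Sc}(X)\times(0,1]^{\mathrm{op}}$. Its objects are the triples $(X,U,\epsilon)$. Its morphisms are the spans with $\alpha_*U\subseteq U'$ and $\epsilon'\le\epsilon$.

We first show that $F$ is a functor on $\mathcal T_1$. Relabellings act on $\mathbf B_X(U,\epsilon)$ by unitary multipliers. We form the semidirect sum with the maximal $C^*$-category of the groupoid $\mathcal G(X)$:
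$$0\to\mathbf B_X(U,\epsilon)\to\mathbf B_X^+(U,\epsilon)\to C^*\mathcal G(X)\to0.$$
The last two terms are unital. By Lemma 3.3, spans induce unital functors between them which commute with the quotient maps. The coherence relabellings induce compatible unitary natural isomorphisms.

On unital $C^*$-categories, $\mathrm{Hg}$ factors through the $(2,1)$-category of unital functors and unitary isomorphisms [BE, proof of Thm. 10.7]. So the fibre of $\mathrm{Hg}(\mathbf B_X^+(U,\epsilon))\to\mathrm{Hg}(C^*\mathcal G(X))$ is a functor on $\mathcal T_1$. By exactness, this fibre is $F(U,\epsilon)$.

For a morphism $\alpha=(w,f)$ in $\mathcal T_1$ and a $G$-finite subset $K'$ of $|U'|$, we put
$$\alpha^*K':=|U|\cap w(f^{-1}K').$$
This set is $G$-finite, since $f$ is finite-to-one on $w^{-1}|U|$. The assignment is compatible with composition.

We thus get a cartesian fibration $\mathcal T_2\to\mathcal T_1$ with objects $(X,U,\epsilon,K)$, whose morphisms satisfy $\alpha^*K'\subseteq K$. Such a morphism has $\alpha_*(U\setminus K)\subseteq U'\setminus K'$. So the cofibre in Definition 6.1 is a functor on $\mathcal T_2$.

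Take its right Kan extension to $\mathcal T_1$, and then the left Kan extension to $G\mathbf{BC}_{\mathrm{tr}}$. Right Kan extensions along cartesian fibrations and left Kan extensions along cocartesian fibrations are computed on the fibres. After suspension this gives the formulas of Definition 6.1. ∎

We also write $E$ for the restriction of this functor to $G$-bornological coarse spaces.

Let $f$ be a displacement from $U$ to $V$ with constant $\theta$. If $K$ is $G$-finite, then so is $V[K]$. Hence $f$ induces a map $\hat f\colon\hat F(U,\epsilon)\to\hat F(V,\epsilon')$ whenever $\theta\epsilon'\le\epsilon$. Proposition 5.5 shows that
$$\hat f\text{ is equivalent to the structure map if }\theta\le1\text{ and }\epsilon'\le\epsilon/\kappa.\tag{6.1}$$

**Theorem 6.3.** *$E$ is a continuous equivariant coarse homology theory which admits transfers.*

*Proof.* The transfers are provided by Proposition 6.2. We check the remaining conditions.

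*1. Continuity and $u$-continuity.* The poset $\mathrm{Sc}(X)$ is the directed union of the posets $\mathrm{Sc}(L)$ for the invariant locally finite subsets $L$. It is also the directed union of the posets $\mathrm{Sc}(X_V)$. Both properties therefore follow from Lemma 4.3(1).

*2. Coarse invariance.* Let $\varphi$ be an endomorphism of $X$ which is close to the identity. The pushforward of labels along $\varphi$ is a displacement with constant $1$ from $U$ to the scale
$$\{(\varphi^ix,\varphi^jy):(x,y)\in U,\ i,j\in\{0,1\}\}.$$
By (6.1), $E(\varphi)$ acts as the identity on $[m,E(X)]$. So $E$ inverts coarse equivalences.

*3. Excision.* We have $E(\emptyset)\simeq0$ by Lemma 4.3(2). For an invariant subspace $A$, Lemma 4.3(1) gives a natural equivalence
$$E(A)\simeq\Sigma\operatorname{colim}_{U\in\mathrm{Sc}(X),\,\epsilon}\hat F(U|_A,\epsilon).$$

Let $((Y_i)_i,Z)$ be an invariant complementary pair. Fix $(U,\epsilon)$. For a functor $\Phi$ on the invariant subsets of $X$, we put
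$$\hat\Phi(A):=\lim_K\operatorname{cofib}\big(\Phi(A\setminus K)\to\Phi(A)\big),$$
with $K$ running over the $G$-finite subsets of $|U|$. Let $\tau_i(\Phi)$ be the total cofibre of the square formed by the values of $\hat\Phi$ on $Y_i\cap Z$, $Y_i$, $Z$ and $X$. We must show that the colimit over $(i,U,\epsilon)$ of the objects $\tau_i(F(U|_-,\epsilon))$ vanishes.

We may assume that $Y_i\cup Z=X$. Choose $i'\ge i$ such that Proposition 5.3 applies to $Y=Y_i$ and $Y'=Y_{i'}$. This is possible because the family is big.

The functor $\tau_{i'}$ is exact. It vanishes on functors of the form $\Psi(A\cap Y')$ or $\Psi(A\cap Z)$, since for these two parallel sides of the square are equivalences. It therefore vanishes on degenerate functors. By Proposition 5.3, the transition map from $(i,U,\epsilon)$ to $(i',U,\epsilon/2)$ is null. So the colimit is zero.

*4. Vanishing on flasques.* Transfers allow the usual Eilenberg swindle. Let $\varphi$ implement flasqueness of $X$, and put $W:=\mathbb N_{min,min}\otimes X$. The projection $w\colon W\to X$ is a bounded covering, and $q(n,x):=\varphi^n(x)$ defines a morphism $W\to X$.

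The maps $j_0(x):=(0,x)$ and $j_1(n,x):=(n+1,x)$ are both morphisms and bounded coverings. Composing spans gives $j_k^*j_{k*}\simeq\mathrm{id}$, and $j_k^*j_{l*}\simeq0$ for $k\ne l$. By excision, it follows that $j_{0*}j_0^*+j_{1*}j_1^*\simeq\mathrm{id}$ on $E(W)$.

We have $qj_0=wj_0=\mathrm{id}$, $qj_1=\varphi q$ and $wj_1=w$. Hence
$$q_*w^*\simeq\mathrm{id}+\varphi_*q_*w^*\simeq\mathrm{id}+q_*w^*.$$
So $E(X)\simeq0$. ∎

**Proposition 6.4.** *There is a natural transformation $\mathrm{Hg}(\bar{\mathbf A}(X))\to E(X)$. It is an equivalence if every invariant locally finite subset of $X$ is $G$-finite.*

*Proof.* Since $\mathrm{Hg}$ is finitary, Proposition 4.4 gives
$$\Sigma\operatorname{colim}_{U,\epsilon}F(U,\epsilon)\simeq\Sigma\,\mathrm{Hg}(\mathcal S\otimes\bar{\mathbf A}(X))\simeq\mathrm{Hg}(\bar{\mathbf A}(X)).$$
We compose with the natural map $F\to\hat F$. If $|U|$ is $G$-finite, then the limit defining $\hat F(U,\epsilon)$ is attained at $K=|U|$, so this map is an equivalence. ∎

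## 7 Strong additivity

We put $E_\epsilon(X):=\Sigma\operatorname{colim}_U\hat F(U,\epsilon)$, so that $E(X)\simeq\operatorname{colim}_\epsilon E_\epsilon(X)$. The next lemma controls this colimit uniformly in $X$. It is the reason for using labels instead of points.

**Lemma 7.1.** *The map $[m,E_1(X)]\to[m,E(X)]$ is surjective, and its kernel maps to zero in $[m,E_{1/\kappa}(X)]$.*

*Proof.* Given $(U,\epsilon)$, choose an integer $N\ge1/\epsilon$ and put $V:=U^{2N+1}$. Let $\rho_y$ be the distance from $y$ in the graph $U$. For $\xi$ in $Q_U$ we define
$$(f\xi)(y):=\max\big(0,\ 1-\tilde\rho_y(\xi)/N\big)\qquad(y\in|U|),$$
and extend this function by zero. On all other labels we let $f$ be the identity.

The function $f\xi$ has maximum $1$ and is supported in $U^N[\operatorname{supp}\xi]$. Since the sets $U^N[x]$ are finite, $f$ takes objects to objects. By Lemma 5.2, it is a displacement from $U$ to $V$ with constant $1/N$. It therefore induces a map
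$$\hat f\colon\hat F(U,\epsilon)\to\hat F(V,1).$$

By (6.1), the composite of $\hat f$ with the structure map to $\hat F(V,\epsilon/\kappa)$ is the structure map. This proves surjectivity.

A class in the kernel is represented, for some $(U,\epsilon)$, by a class of $\hat F(U,1)$ which vanishes in $\hat F(U,\epsilon)$. By (6.1), the composite
$$\hat F(U,1)\to\hat F(U,\epsilon)\xrightarrow{\hat f}\hat F(V,1)\to\hat F(V,1/\kappa)$$
is the structure map. Hence the class vanishes in $E_{1/\kappa}(X)$. ∎

**Theorem 7.2.** *$E$ is strongly additive.*

*Proof.* Let $X$ be the free union of a very small family $(X_i)_{i\in I}$. By the definition of its coarse structure and bornology, $\mathrm{Sc}(X)=\prod_i\mathrm{Sc}(X_i)$.

Let $U=(U_i)_i$ be a scale. A $G$-finite subset $K$ meets only finitely many $X_i$. By Lemma 4.3,
$$\operatorname{cofib}\big(F(U\setminus K,\epsilon)\to F(U,\epsilon)\big)\simeq\prod_i\operatorname{cofib}\big(F(U_i\setminus K,\epsilon)\to F(U_i,\epsilon)\big),$$
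where almost all factors vanish. Taking the limit over $K$ gives $\hat F(U,\epsilon)\simeq\prod_i\hat F(U_i,\epsilon)$.

The $i$-th component of this equivalence is the projection for the decomposition into $X_i$ and its complement. It therefore induces the projection occurring in the definition of strong additivity.

For abelian groups and directed index sets we have $\operatorname{colim}_{(U_i)_i}\prod_i\cong\prod_i\operatorname{colim}_{U_i}$. Thus, for every $\epsilon$,
$$[m,E_\epsilon(X)]\cong\prod_i[m,E_\epsilon(X_i)].\tag{7.1}$$

By Lemma 7.1 and (7.1) for $\epsilon=1$, the map $[m,E(X)]\to\prod_i[m,E(X_i)]$ is surjective. A class in its kernel lifts to $[m,E_1(X)]$. By Lemma 7.1, all components of this lift vanish for $\epsilon=1/\kappa$. By (7.1), the lift itself then vanishes in $[m,E_{1/\kappa}(X)]$. So the map is injective. ∎

## 8 CP-functors

*Proof of Theorem 1.1.* Suppose first that $\mathbf D$ is unital with identities of degree $e$. By Theorems 6.3 and 7.2, it remains to calculate $E$ on $X:=G_{can,min}\otimes S_{min,max}$.

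The bounded set $\{e\}\times S$ meets every orbit. Hence all invariant locally finite subsets of $X$ are $G$-finite, and all objects over $X$ have finite index sets. By Proposition 6.4, $E(X)\simeq\mathrm{Hg}(\bar{\mathbf A}(X))$.

Send $(d_i,s_i)_i$ to the object with the same $d_i$ whose labels are the characteristic functions of the points $(e,s_i)$. A matrix of finite sums between two such objects is controlled exactly if $T_{ji,g}\ne0$ implies $gs_i=s'_j$. So we get a fully faithful functor
$$\mathbf D[S]\to\bar{\mathbf A}(X),$$
strictly natural in $S$.

Every label is supported in a coarse component $G\times\{s\}$. The identity matrix is therefore a controlled unitary from any object to one in the image. So this functor is a unitary equivalence, and $\mathrm{Hg}(\mathbf D[-])$ is a CP-functor.

For general $\mathbf D$, let $\mathbf D^+$ be obtained by adjoining identities of degree $e$. The coaction extends to $\mathbf D^+$, and $\mathbf D^+/\mathbf D$ is concentrated in degree $e$. There is a natural split exact sequence
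$$0\to\mathbf D[S]\to\mathbf D^+[S]\to(\mathbf D^+/\mathbf D)[S]\to0.$$

The quotient functor acts entrywise on controlled matrices. It increases neither norm nor length, and it commutes with spans and relabellings. By Lemma 4.2 it induces a natural transformation between the two functors $E$ on $G\mathbf{BC}_{\mathrm{tr}}$, compatible with the calculation above. Its fibre is again a continuous and strongly additive coarse homology theory with transfers. The value of this fibre on $X$ is $\mathrm{Hg}(\mathbf D[S])$.

Finally, let $\varphi\colon G\to Q$ be a surjective homomorphism. For $q$ in $Q$, let $\mathbf D_q$ be the closed span of the $\mathbf D_g$ with $\varphi(g)=q$. The functor $(\mathrm{id}\otimes C^*(\varphi))\delta$ shows that these subspaces define a coaction of $Q$. For a $Q$-set $S$, the categories $\mathbf D[S]$ formed with respect to $G$ and to $Q$ coincide. Applying what we have proved to $Q$ shows that the CP-functor is hereditary. ∎

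*Proof of Corollary 1.2.* If the target of $\mathrm{Hg}$ is complete and compactly generated, then Cases (1) and (2) hold for every CP-functor by [BEKW2, Thm. 1.11]. Case (3) holds for every hereditary CP-functor by [BEKW2, Cor. 2.11]. In general, compose $\mathrm{Hg}$ with the functor into the compactly generated category, and apply the retraction to the resulting left inverse. ∎

**Remark 8.1.** We explain why Theorem 1.1 contains [BE, Thm. 13.3]. Let $\mathbf C$ admit all very small AV-sums, and put $\mathbf D:=\mathbf C^u\rtimes_rG$.

By [BE, Prop. 9.2], an object of $\mathbf C^u[S]$ is an object of $\mathbf C^u$ decomposed into finitely many summands indexed by points of $S$. The forgetful functor $\mathbf C^u[S]\to\mathbf C^u$ is faithful, and reduced crossed products preserve faithful functors [BE2, Thm. 12.1]. So $\mathbf C^u[S]\rtimes_rG$ has the norm induced from $\mathbf D$. Its morphisms of degree $g$ are those which map the summand at $s$ to the summand at $gs$.

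Choose a sum for every finite family in $\mathbf C^u$. Sending $(d_i,s_i)_i$ to $\bigoplus_id_i$, with $d_i$ placed at $s_i$, gives a natural unitary equivalence $\mathbf D[S]\to\mathbf C^u[S]\rtimes_rG$. Taking $\mathrm{Hg}=K$ recovers the functor of Bunke and Engel.
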